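\documentclass[conference]{IEEEtran}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ta}{\tilde a}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\smallskip}

\begin{document}

\title{Optimal Self-control for Sparsely Coded Networks at Any Level of Synaptic Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limits of self-control are determined for the extremely diluted associative memory with synaptic noise. The threshold of a neuron is allowed to depend on network averages and on its own earlier outputs. For every pattern activity, the best possible storage capacity, basins of attraction and information content follow from a one-dimensional recursion in which the temperature does not appear. An explicit autonomous threshold is shown to approach this optimum arbitrarily closely at any temperature. Its capacity is strictly larger than that of every macroscopic threshold, even one operating without synaptic noise. For sparse coding it enlarges the basins of attraction already at leading order.
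\end{abstract}

\section{Introduction}

An associative memory should complete a damaged pattern on its own, with unreliable components and without being told how good its initial state is. For sparsely coded networks this is a delicate matter. At small pattern activity $a$ and zero temperature they store about $1/(2a|\ln a|)$ patterns per connection (Tsodyks \& Feigel'man, 1988), but their basins of attraction depend on a control of the neural activity (Amari, 1989; Okada, 1996). Dominguez \& Boll\'e (1998) let the network exert this control itself, through a threshold that follows the cross-talk noise. Other choices were compared by Grosskinsky (1999). Boll\'e \& Heylen (2004) included synaptic noise. They fitted a correction to the threshold that is quadratic in the temperature $T$, and found numerically that it improves the capacity, the basins and the information content. This threshold was later applied to layered and fully connected networks (Boll\'e \& Heylen, 2007).

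In these studies all neurons share one threshold, the recall deteriorates as $T$ grows, and it is left open how good self-control can be. The aim of this paper is to settle that question for the diluted model. We keep the neurons, the couplings and the transfer function, and let a threshold depend also on the earlier outputs of its own neuron. We determine the optimum over this class and construct a rule that attains it. The optimum turns out to be independent of $T$, whereas no common threshold retrieves at all for $T\geq 1/2$. The price is a local memory and a slower recall.

\section{The model}

We take $N$ neurons $\sigma_{i,t}\in\{0,1\}$ with the parallel dynamics
\begin{align}
\sigma_{i,t+1}&=\Theta(h_{i,t}+\eta_{i,t}-\theta_{i,t}),\label{dyn}\\
h_{i,t}&=\sum_{j\neq i}J_{ij}(\sigma_{j,t}-a).\nonumber
\end{align}
Here $\Theta$ is the step function. The synaptic noises $\eta_{i,t}$ are independent, with distribution function
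$F(x)=\frac12[1+\tanh\beta x]$, $\beta=1/T$, so that a neuron fires with probability $F(h_{i,t}-\theta_{i,t})$. The couplings are
\begin{equation}
J_{ij}=\frac{C_{ij}}{C\ta}\sum_{\mu=1}^p(\xi_i^\mu-a)(\xi_j^\mu-a),\quad \ta=a(1-a).
\end{equation}
The pattern bits $\xi^\mu_i\in\{0,1\}$ are independent with mean $a\in(0,1)$. The $C_{ij}\in\{0,1\}$ are independent for all ordered pairs, with mean $C/N$, and $p=\lfloor\alpha C\rfloor$. As usual for this architecture (Derrida et al., 1987), we let $N\to\infty$, then $C\to\infty$, and consider long times last.

The pattern to be recalled is $\xi=\xi^1$. The initial state, or cue, is drawn independently at each site. It equals $1$ with probability $m_0$ if $\xi_i=1$ and with probability $\gamma_0<m_0$ if $\xi_i=0$. The corresponding probabilities at time $t$ are $m_t$ and $\gamma_t$, and the neural activity is $q_t=am_t+(1-a)\gamma_t$. For a single-site variable $x$ we write
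\begin{equation}
M[x]=\av{(\xi-a)x}/\ta,\qquad Q[x]=\av{(x-a)^2}.
\end{equation}
In particular $M_t=M[\sigma_t]=m_t-\gamma_t$ and $Q_t=Q[\sigma_t]=(1-2a)q_t+a^2$. We say that the pattern is \emph{retrieved} if $\liminf_t M_t>0$ and \emph{lost} if $M_t\to0$. The quality of recall is measured by the mutual information between $\sigma_t$ and $\xi$,
\begin{equation}
I_t=S(q_t)-aS(m_t)-(1-a)S(\gamma_t),\label{info}
\end{equation}
with $S(x)=-x\ln x-(1-x)\ln(1-x)$. The information content is $i=\alpha I$.

A \emph{threshold rule} is a prescription
\begin{equation}
\theta_{i,t}=\vartheta_t(\sigma_{i,0},\dots,\sigma_{i,t};U_{i,0},\dots,U_{i,t};\pi_t).\label{rule}
\end{equation}
The $U_{i,s}$ are independent random numbers, uniform on $[0,1]$. The argument $\pi_t$ is a finite list of network averages, such as $q_t$. Each of them is the average over the sites of a bounded function of the local variables in (\ref{rule}) and of averages formed before it. All dependence on averages is assumed continuous. A threshold thus has no access to the patterns, to the local field or to the synaptic noise.

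We call a rule \emph{macroscopic} if it depends on $\pi_t$ only. An example is the threshold of Boll\'e \& Heylen (2004),
\begin{equation}
\theta_t=\sqrt{-2\ln(a)\,\alpha Q_t}-\tfrac12\ln(a)\,T^2 .\label{BH}
\end{equation}

\section{Self-control dynamics}

\subsection{Evolution equations}

When thresholds have memory, the recursions for $m_t$ and $q_t$ no longer close, and the time correlations of the cross-talk noise are needed. They have the form familiar from generating functional analysis (Coolen, 2000). We derive it for the rules (\ref{rule}).

\begin{proposition}\label{eff}
For $T>0$ and any finite number of time steps, the network is described by a single neuron obeying (\ref{dyn}) and (\ref{rule}), with network averages replaced by expectations and with
\begin{equation}
\begin{split}
h_t&=(\xi-a)M_t+\omega_t,\\
\av{\omega_t\omega_s}&=\alpha\av{(\sigma_t-a)(\sigma_s-a)}.
\end{split}\label{field}
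\end{equation}
The process $\omega$ is Gaussian, has mean zero, and is independent of $\xi,\sigma_0,U,\eta$.
\end{proposition}

\pf Fix $C$ and $t$ and let $N\to\infty$. The neurons that can influence a given neuron form a tree with Poisson($C$) branching, and the trees of two given neurons are disjoint, with probability tending to one. The firing probabilities are continuous in the network averages. By induction on time, these averages therefore converge in probability to expectations on the tree. On the tree, the inputs $j$ of the root are independent copies of the root, and are independent of its patterns, its cue and its noises.

Let $\zeta$ be the vector with entries $\zeta^\mu=(\xi^\mu-a)/\sqrt{\ta}$, $2\le\mu\le p$. We prove the following by induction on $t$. As $C\to\infty$, the conditional expectation given $\zeta$ of any bounded function of $\xi$, $(\sigma_s,U_s)_{s\le t}$ converges in probability to its value in the process (\ref{field}). This also gives the convergence of $\pi_t$. The claim is clear for $t=0$.

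Assume it for $t$, and let $s\le t$. Pattern $1$ contributes to $h_s$ the term $(\xi-a)(C\ta)^{-1}\sum_j(\xi_j-a)(\sigma_{j,s}-a)$, which tends to $(\xi-a)M_s$. The other patterns contribute
\[
\omega_s=\frac{|\zeta|}{C}\sum_j W_j(\sigma_{j,s}-a),\qquad W_j=\frac{\zeta\cdot\zeta_j}{|\zeta|}.
\]
Given $\zeta$, this is a compound Poisson sum. The variable $W_j$ has mean zero, variance one and a fourth moment bounded uniformly in $\zeta$ and $C$. Moreover $|\zeta|^2/C\to\alpha$.

Put $\Sigma=(p-1)^{-1/2}\sum_\mu\zeta^\mu$, which has mean zero and variance one. By the symmetry between the patterns $\mu\geq2$, the conditional mean of $\omega_s$ is $\Sigma\,\av{\Sigma_j\sigma_{j,s}}$. By the induction hypothesis $\av{\sigma_{j,s}|\zeta_j}$ tends to a constant in mean square, so the Cauchy--Schwarz inequality gives $\av{\Sigma_j\sigma_{j,s}}\to0$.

The conditional covariance of $\omega_s$ and $\omega_{s'}$ is $|\zeta|^2/C$ times the conditional mean of $W_j^2(\sigma_{j,s}-a)(\sigma_{j,s'}-a)$. By the same argument, now with the bound on the fourth moment, it tends to the value in (\ref{field}). The third absolute moments of the summands add up to $O(C^{-1/2})$.

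Hence the law of $(\omega_0,\dots,\omega_t)$ given $\zeta$ converges in probability to the stated Gaussian law. The root's variables $\xi,\sigma_0,U,\eta$ do not enter $\omega$. Given $U$, the probability of each output string up to time $t+1$ is a bounded continuous function of the fields and the averages. This proves the claim for $t+1$. \epf

From now on we work with the process (\ref{field}), which also makes sense at $T=0$. For macroscopic rules it reduces to the recursions used in the earlier studies.

A neuron with memory could simply freeze its cue and so ``retrieve'' at every loading. To exclude this we require the recalled state to be sustained by the couplings. We say that a rule \emph{forgets} if for all $w\geq1$ and $\epsilon>0$ there is a $w'$ with the following property. For all large $t$, the outputs $\sigma_{t-w+1},\dots,\sigma_t$ coincide, with probability at least $1-\epsilon$, with a function of $h_{t-w'},\dots,h_{t-1}$ and of $U,\eta$. Every macroscopic rule forgets, with $w'=w$.

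\subsection{The best possible recall}

The question is now what the best forgetting rule achieves. The answer involves the scalar channel $\xi\mapsto Y_\rho=\sqrt\rho\,\xi+Z$, with $Z$ a standard Gaussian variable. Define
\begin{equation}
\Psi(\rho)=\frac{\Var\av{\xi|Y_\rho}}{\ta},\qquad
\Psi_0(\rho)=\frac{\Var\av{\xi|Y_\rho,\sigma_0}}{\ta}.
\end{equation}
These functions are continuous, and $\Psi\le\Psi_0\le1$. They are nondecreasing, because a weaker channel is obtained from a stronger one by adding noise. For $\Psi$ the increase is strict, because the two conditional means then differ. Explicitly, put $\ell=\ln[(1-a)/a]$ and
\[
G(x,\rho)=\big\langle(1+e^{-x-\rho/2-\sqrt\rho Z})^{-1}\big\rangle .
\]
Then
\begin{align}
(1-a)\Psi&=G(-\ell,\rho)-a,\label{psi}\\
(1-a)\Psi_0&=m_0G(\ell_1,\rho)+(1-m_0)G(\ell_0,\rho)-a,\label{psi0}
\end{align}
where $\ell_1=-\ell+\ln(m_0/\gamma_0)$ and $\ell_0=-\ell+\ln[(1-m_0)/(1-\gamma_0)]$ may be infinite. Consider the recursion
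\begin{equation}
R_{k+1}=\Psi_0\Big(\frac{R_k}{\alpha\ta}\Big),\quad R_0=\Psi_0(0)=\frac{\ta M_0^2}{q_0(1-q_0)}.\label{rec}
\end{equation}
The sequence $R_k$ is nondecreasing and converges to a fixed point $R_\infty$. Let
\begin{equation}
R_*(\alpha)=\max\Big\{R\in[0,R_\infty]:\ R\le\Psi\Big(\frac{R}{\alpha\ta}\Big)\Big\}.\label{Rstar}
\end{equation}
Since $\Psi(R_\infty/\alpha\ta)\le R_\infty$, we have $R_*=\Psi(R_*/\alpha\ta)$. Both $R_\infty$ and $R_*$ are nonincreasing in $\alpha$.

Finally, let $\Phi$ be the Gaussian distribution function. We denote by $I_*(\rho)$ the maximum over $c$ of (\ref{info}) at $m=\Phi(\sqrt\rho-c)$, $\gamma=\Phi(-c)$. None of these quantities involves $T$.

\begin{theorem}\label{main}
Fix $a$, $\alpha>0$, $T\geq0$ and the cue.

(i) Every forgetting rule satisfies
\[
\limsup_{t}I_t\le I_*\big(R_*(\alpha)/\alpha\ta\big),
\]
and it loses the pattern if $R_*(\alpha)=0$.

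(ii) Suppose that $R'=R_*(\alpha')>0$ for some $\alpha'>\alpha$, and let $\epsilon>0$. For a suitable $c$ and all large $B$, the rule of Section III-C forgets and retrieves the pattern. In the long run it gives
\[
I_t\geq I_*(R'/\alpha\ta)-\epsilon
\]
at a fraction at least $1-\epsilon$ of the time steps.
\end{theorem}

Letting $\alpha'\downarrow\alpha$, we see that the two bounds meet except at the jumps of the monotone function $R_*$. These form an at most countable set of loadings.

We first prove part (i). For a finite set $\mathcal W$ of times put
\[
\mathcal R(\mathcal W)=\Var\av{\xi\,|\,\sigma_s,\,s\in\mathcal W}/\ta .
\]

\begin{lemma}\label{window}
The fields $(h_s)_{s\in\mathcal W}$ are a function of one variable $Y_\rho$ with $\rho\le\mathcal R(\mathcal W)/\alpha\ta$, and of further noise. This noise and $Z$ are independent of each other and of $\xi,\sigma_0,U,\eta$.
\end{lemma}

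\pf Let $P$ be the orthogonal projection of $\xi-a$ on the linear span of the random variables $\sigma_s-a$, $s\in\mathcal W$. Choose an orthonormal basis $e_l=\sum_sb_{ls}(\sigma_s-a)$ of this span such that $P$ is a multiple of $e_1$. By (\ref{field}),
\[
\sum_sb_{ls}h_s=(\xi-a)\av{(\xi-a)e_l}/\ta+\sqrt\alpha\,Z_l ,
\]
with independent standard Gaussian variables $Z_l$. Any linear relation between the $\sigma_s-a$ also holds between the $h_s$, so these combinations determine all the fields. Only the first contains a signal, and it has $\rho=\av{P^2}/\alpha\ta^2$. Since the span consists of functions of $(\sigma_s)_{s\in\mathcal W}$, we have $\av{P^2}\le\ta\mathcal R(\mathcal W)$. \epf

The outputs up to time $t+1$ are functions of $\sigma_0$, of $h_0,\dots,h_t$ and of $U,\eta$. The lemma thus gives
\[
\mathcal R([0,t+1])\le\Psi_0\big(\mathcal R([0,t])/\alpha\ta\big).
\]
By induction $\mathcal R([0,t])\le R_t\le R_\infty$ for every rule. In particular
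\[
\bar R=\sup_w\limsup_{t\to\infty}\mathcal R((t-w,t])\le R_\infty .
\]

Now let the rule forget. The quantity $\ta(1-\mathcal R)$ is the least mean square error in estimating $\xi$. Changing the observations on an event of probability $\epsilon$ changes this error by at most $\epsilon$. Hence, for large $t$,
\[
\mathcal R((t-w,t])\le\Psi\big(\mathcal R([t-w',t-1])/\alpha\ta\big)+\epsilon/\ta .
\]
We let $t\to\infty$, then $\epsilon\to0$, and take the supremum over $w$. This gives $\bar R\le\Psi(\bar R/\alpha\ta)$, and so $\bar R\le R_*$. Because $\ta M_t^2\le\mathcal R(\{t\})/4$, the pattern is lost if $R_*=0$.

Taking $w=1$, we see that $\sigma_t$ is, up to probability $\epsilon$, a randomized binary function of $Y_\rho$ with $\rho\le R_*/\alpha\ta+o(1)$. By the Neyman--Pearson lemma, the pairs $(m,\gamma)$ of such functions form a convex set whose extreme points are the threshold tests and their complements. The information (\ref{info}) is continuous and convex in $(m,\gamma)$, so its maximum on this set is $I_*(\rho)$. This proves part (i).

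\subsection{A threshold that attains the bound}

To attain the bound a neuron has to transmit a graded value and measure its mean field, using only noisy binary outputs. A broadly randomized threshold does both at once.

Take an integer $B\geq4$ and a real number $c$. Put $n=B^3$, $\delta=B^{-1/2}$ and $\cl(x)=\min\{\max\{x,\delta\},1-\delta\}$. Each neuron carries a rate $r_i$ and a prior $g_i$, both in $[0,1]$. The recall proceeds in cycles, each consisting of the following steps.
\begin{itemize}
\item During $n+1$ time steps use the threshold
\begin{equation}
\theta_{i,t}=B\,[U_{i,t}-\cl(r_i)].\label{dither}
\end{equation}
Let $y_i$ be the mean of $B[\sigma_i-\cl(r_i)]$ over the last $n$ of the resulting outputs.
\item Form the macroscopic quantities
\begin{align*}
v&=\delta+\frac\alpha N\sum_j(r_j-a)^2,\\
\hat M^2&=\frac1{\ta}\max\Big\{\frac1N\sum_jy_j^2-v,\,0\Big\},\quad\hat M\geq0 .
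\end{align*}
\item During $Bn$ time steps read out the pattern with
\begin{equation}
\theta_{i,t}=B\,[c-(y_i+a\hat M)/\sqrt v\,].\label{read}
\end{equation}
\item Put $u_i=\hat M[y_i-(\frac12-a)\hat M]/v$ and update
\begin{equation}
r_i\leftarrow\frac{g_ie^{u_i}}{1-g_i+g_ie^{u_i}}.\label{bayes}
\end{equation}
Then, with probability $\delta$, reset both $r_i$ and $g_i$ to $a$.
\end{itemize}
The reset is decided by one of the numbers $U_{i,t}$ left unused during the read-out. We start with a calibration cycle in which $r_i=\sigma_{i,0}$ and the last step is replaced by
\begin{equation}
r_i=g_i=\cl\Big(a+\frac{\ta\hat M(\sigma_{i,0}-q_0)}{\delta+q_0(1-q_0)}\Big).\label{calib}
\end{equation}
The cycles after it are numbered $k=0,1,\dots$

This rule is of the form (\ref{rule}). Apart from $B$ and $c$ it uses only $a$ and $\alpha$, so it knows neither the overlap nor the temperature. It forgets: after a reset the outputs are functions of the later fields and of $U,\eta$, and $j$ cycles pass without a reset with probability $(1-\delta)^j$.

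\begin{lemma}\label{cycle}
In every cycle there is a centred Gaussian variable $\bar\omega$, independent of $\xi,\sigma_0,U$, such that
\begin{align*}
\big\|y-(\xi-a)M[r]-\bar\omega\big\|&=O(\delta),\\
\av{\bar\omega^2}&=\alpha Q[r]+O(\delta).
\end{align*}
Here $\|\cdot\|$ is the root mean square, and the constants depend only on $a,\alpha,T$. During the first step of the cycle, $M_t=M[r]+O(\delta)$.
\end{lemma}

\pf Put $H_s=h_s+\eta_s$. Since $|M_s|\le1$ and $\av{\omega_s^2}\le\alpha$, the fourth moment of $H_s$ is bounded uniformly in $s$ and $B$. Under (\ref{dither}) the neuron fires when $U_s<\cl(r)+H_s/B$.

Condition on $\xi,\sigma_0,\omega,\eta$ and on all earlier $U$'s. Then
\begin{equation}
B[\sigma_{s+1}-\cl(r)]=\tilde H_s+BD_s ,\label{mart}
\end{equation}
where $\tilde H_s$ is $H_s$ truncated to $[-B\cl(r),B(1-\cl(r))]$, and the $D_s$ are martingale differences of variance at most $1/4$. The truncation interval contains $[-\sqrt B,\sqrt B]$. Therefore $|\tilde H_s-H_s|\le\delta H_s^2$.

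We average (\ref{mart}) over the last $n$ updates. The martingale term has norm at most $B/(2\sqrt n)=\delta/2$, and the mean of the $\eta_s$ has norm $O(n^{-1/2})$. Hence $\|y-\bar h\|=O(\delta)$, with $\bar h$ the mean of the $n$ fields involved.

These fields are produced by the first $n$ outputs of the cycle. If $\bar\sigma$ denotes their mean, (\ref{field}) gives
\[
\bar h=(\xi-a)M[\bar\sigma]+\bar\omega,\qquad\av{\bar\omega^2}=\alpha Q[\bar\sigma].
\]
Dividing (\ref{mart}) by $B$ and averaging over the first $n$ updates gives $\|\bar\sigma-r\|=O(\delta)$, so $\bar\sigma$ may be replaced by $r$ in $M$ and $Q$. The statement about $M_t$ follows on multiplying (\ref{mart}) by $(\xi-a)/B$ and taking the expectation. \epf

We can now prove part (ii). In the calibration cycle the lemma gives $\hat M\to M_0$ as $B\to\infty$. The value (\ref{calib}) therefore tends to
\[
a+\frac{\ta M_0(\sigma_0-q_0)}{q_0(1-q_0)}=\av{\xi|\sigma_0}.
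\]

Next consider any sequence $B\to\infty$, and for each $B$ a cycle $k\geq0$ that may depend on $B$. Suppose that in these cycles $M[r]\to M>0$ and $Q[r]\to Q>0$. Suppose also that the probability $(1-\delta)^k$ of no earlier reset tends to $\lambda$. Put $\rho=M^2/\alpha Q$.

By Lemma \ref{cycle}, $v\to\alpha Q$ and $\hat M\to M$. The variable $(y+a\hat M)/\sqrt v$ converges in law to $Y_\rho$, jointly with $\xi$, $\sigma_0$ and the indicator of an earlier reset. The limit of $u$ is the log-likelihood ratio $\sqrt\rho\,Y_\rho-\rho/2$, so that (\ref{bayes}) becomes Bayes' rule. The new rate $r^+$ thus converges in law to $\av{\xi|Y_\rho,\sigma_0}$ if there was no earlier reset, and to $\av{\xi|Y_\rho}$ otherwise. The final reset has vanishing probability.

A conditional mean $x$ of $\xi$ satisfies $\ta M[x]=Q[x]=\Var\,x$. Consequently
\begin{equation}
\begin{split}
&(M[r^+],Q[r^+])\to(R,\ta R),\\
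&R=\lambda\Psi_0(\rho)+(1-\lambda)\Psi(\rho)\geq\Psi(\rho).
\end{split}\label{step}
\end{equation}
Since $H_t/B\to0$, the read-out (\ref{read}) gives, uniformly over its time steps,
\begin{equation}
m_t\to\Phi(\sqrt\rho-c),\qquad\gamma_t\to\Phi(-c).\label{out}
\end{equation}

For fixed $k$ we have $\lambda=1$. By (\ref{step}) and induction, $(M[r],Q[r])$ in cycle $k$ tends to $(R_k,\ta R_k)$. Strict monotonicity of $\Psi$ gives
\begin{equation}
\Psi(R'/\alpha\ta)>\Psi(R'/\alpha'\ta)=R'.\label{strict}
\end{equation}
As $R_\infty(\alpha)\geq R_\infty(\alpha')\geq R'$, it follows that $R_\infty(\alpha)\geq\Psi(R'/\alpha\ta)>R'$. So $R_{k_0}>R'$ for some $k_0$. For large $B$, the pair $(M[r],Q[r])$ in cycle $k_0$ then lies in the compact set
\[
\mathcal K=\{0\le M\le1,\ \ta R'\le Q\le1,\ \ta M^2\geq R'Q\}.
\]
On $\mathcal K$ we have $M\geq R'$ and $\rho\geq R'/\alpha\ta$.

For large $B$ the pair never leaves $\mathcal K$ afterwards. Otherwise we could choose a sequence $B\to\infty$ and cycles at the end of which it leaves. Along a subsequence $M[r]$, $Q[r]$ and $(1-\delta)^k$ converge. By (\ref{step}) and (\ref{strict}) the next pair tends to $(R,\ta R)$ with $R>R'$. This point satisfies the lower bounds defining $\mathcal K$ strictly, and the upper bounds always hold. This is a contradiction.

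The same subsequence argument shows that (\ref{out}) holds uniformly over all cycles $k\geq k_0$, with $\rho=M[r]^2/\alpha Q[r]\geq R'/\alpha\ta$. Together with the last statement of Lemma \ref{cycle}, this gives $\liminf_tM_t>0$.

Finally we choose $c$ to be a maximizer in $I_*(R'/\alpha\ta)$. The information (\ref{info}) increases with $m$ for $m\geq\gamma$, and the read-out occupies a fraction $Bn/(Bn+n+1)\to1$ of the time. This completes the proof of Theorem \ref{main}.

Two remarks are in order. First, several ingredients have a history. Bayesian, history-dependent recall that uses the cue was analysed for two iterations by Meilijson \& Ruppin (1993, 1994). Recursions of the type (\ref{rec}) describe optimal message passing for hidden communities (Montanari, 2015; Saad \& Nosratinia, 2018). They also bound all first order methods in low-rank estimation (Celentano et al., 2020), and the bound $\mathcal R([0,t])\le R_t$ is the counterpart of that result. The linearizing effect of a random threshold is known as dithering (Roberts, 1962). In those inference algorithms each unit processes its input without noise. What is added here is the long-time optimum (\ref{Rstar}) and its realization by noisy binary neurons that control nothing but their thresholds.

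Secondly, the proof of Theorem \ref{main} uses only that the $\eta$'s are independent, with mean zero and a bounded fourth moment. The optimum is therefore the same for a wide class of transfer functions.

\subsection{Capacity, basins and information content}

By Theorem \ref{main} the optimal storage capacity is, at every temperature,
\begin{equation}
\alpha_c(a)=\sup_{\rho>0}\frac{\Psi(\rho)}{\ta\rho}.\label{cap}
\end{equation}
Indeed, for $\alpha>\alpha_c$ only $R=0$ qualifies in (\ref{Rstar}). For $\alpha<\alpha_c$ a perfect cue has $R_\infty=1$, and hence $R_*>0$. Up to its boundary, the optimal basin of attraction consists of the cues with $R_*>0$.

The best linear estimate of $\xi$ gives $\Psi(\rho)\geq\ta\rho/(1+\ta\rho)$. Since $R_\infty\geq R_0>0$, it follows that $R_\infty\geq1-\alpha$ and then $R_*\geq1-\alpha$. So $\alpha_c\geq1$, and for $\alpha<1$ every cue with $M_0>0$ is retrieved, whatever $a$ and $T$.

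Explicit bounds on (\ref{cap}) follow by dividing the range of $Y_\rho$ into cells with probabilities $P_1,P_0$ given $\xi=1,0$:
\[
\alpha_c\geq\frac1\rho\sum_{\rm cells}\frac{(P_1-P_0)^2}{aP_1+(1-a)P_0}.
\]
Take $a=0.01$, as in Boll\'e \& Heylen (2004), with $\sqrt\rho=3.2$ and cuts at $2.6$ and $3.2$. From tables of $\Phi$ the three terms exceed $0.5$, $7.9$ and $43.85$. Hence $\alpha_c(0.01)>5.1$ at any temperature.

We now compare with the macroscopic rules. Let $\alpha_m(a,T)$ be the smallest loading above which all of them lose the pattern from every cue. It bounds the capacity of (\ref{BH}) and of any common threshold optimized by hand.

\begin{proposition}\label{macro}
For all $a$ and $T\geq0$ one has $\alpha_m(a,T)<\alpha_c(a)$. For $T>0$,
\begin{equation}
\alpha_m(a,T)\le\frac{T(e^{2/T}-1)}{2(1-a)},\label{mb}
\end{equation}
and $\alpha_m(a,T)=0$ for $T\geq1/2$.
\end{proposition}

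\pf Put $\rho_t=M_t^2/\alpha Q_t\le1/\alpha\ta$ and $x=\av{\xi|h_t}$. Let $d(\rho_t)$ be the least mean square error with which the standardized variable $x$ can be approximated by a two-valued one. Given $h_t$, the output $\sigma_{t+1}$ is independent of $\xi$. Therefore
\begin{align*}
\ta^2M_{t+1}^2&=\mathrm{Cov}(\sigma_{t+1},x)^2\le Q_{t+1}\Var\av{x|\sigma_{t+1}}\\
&\le Q_{t+1}[1-d(\rho_t)]\,\ta\Psi(\rho_t),
\end{align*}
that is,
\begin{equation}
\rho_{t+1}\le[1-d(\rho_t)]\,\Psi(\rho_t)/\alpha\ta .\label{mrec}
\end{equation}
The standardized $x$ has a density, depends continuously on $\rho$ in mean square, and tends to $Z$ as $\rho\to0$. So $d\geq d_0>0$ on $(0,2/\ta]$. By (\ref{mrec}), $\rho_t\to0$ whenever $\alpha>\max\{1/2,(1-d_0)\alpha_c\}$, and this number is less than $\alpha_c$.

Next, $M_{t+1}^2/[\gamma_{t+1}(1-\gamma_{t+1})]$ is the $\chi^2$ divergence between the laws of $\sigma_{t+1}$ given $\xi=1$ and $\xi=0$. It is at most that of the fields, which is $e^{\rho_t}-1$. It is also at most $e^{2\beta}-1$, because a shift of the field by $|M_t|\le1$ changes $F$ and $1-F$ by a factor at most $e^{2\beta}$. Since $Q\geq(1-a)\gamma(1-\gamma)$, convexity gives
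\[
\rho_{t+1}\le\frac{e^{\min\{\rho_t,2\beta\}}-1}{\alpha(1-a)}\le\frac{e^{2\beta}-1}{2\beta\alpha(1-a)}\,\rho_t ,
\]
which proves (\ref{mb}). Finally,
\[
|M_{t+1}|\le\max_z\,[F(z+|M_t|)-F(z)]=\tanh(\beta|M_t|/2),
\]
so that $M_t\to0$ for $\beta\le2$. \epf

The gain is largest for sparse coding. We introduce the reduced loading $A=2\alpha\ta\ell$, so that $R/\alpha\ta=2\ell R/A$.

\begin{theorem}\label{sparse}
As $a\to0$, $\alpha_c(a)\sim1/(2a|\ln a|)$. Moreover, fix $A>0$, $m_0\in(0,1]$ and $\kappa=q_0/a\geq m_0$. For small $a$ and arbitrary $T$ the following holds.

(i) If $m_0>A$, the rule of Section III-C retrieves the pattern for large $B$, and the optimal information content tends to $A/2$.

(ii) If $m_0<A$, every forgetting rule loses the pattern.

(iii) If $m_0^2<\kappa A$, every macroscopic rule loses the pattern.
\end{theorem}

\pf Fix $\epsilon\in(0,1)$. By (\ref{psi}), $\Psi(\rho)\to1$ uniformly for $\rho\geq2(1+\epsilon)\ell$. For $\rho\le2(1-\epsilon)\ell$ we use $(1+e^{-z})^{-1}\le e^{sz}$ with $s=\epsilon/2$, and find
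\begin{equation}
\Psi(\rho)\le G(-\ell,\rho)\le e^{-s\ell+s(1+s)\rho/2}\le e^{-\epsilon^2\ell/4}.\label{tail}
\end{equation}
Let $\Lambda$ be the likelihood ratio of $Y_\rho$. Then also
\[
\Psi(\rho)=\ta\Big\langle\frac{(\Lambda-1)^2}{1-a+a\Lambda}\,\Big|\,\xi=0\Big\rangle\le a(e^\rho-1).
\]
Using the latter bound for $\rho\le1$ and (\ref{tail}) for $\rho>1$, we obtain
\begin{equation}
\sup_{0<\rho\le2(1-\epsilon)\ell}\Psi(\rho)/\rho=o(1/\ell).\label{small}
\end{equation}
Together with $\Psi\le1$, these estimates give $2\ta\ell\alpha_c\to1$.

(i) We have $R_0\to m_0^2/\kappa$, so $R_0/\alpha\ta\to\infty$, while $\ell_1=\ln[m_0/(\kappa-m_0)]$ does not depend on $a$. By (\ref{psi0}), $\liminf R_1\geq m_0>A$. Hence $R_2\geq\Psi(2\ell R_1/A)\to1$. Every fixed $R\in(A,1)$ then qualifies in (\ref{Rstar}) for small $a$, so $R_*\to1$. The same is true at a slightly larger $A$, and Theorem \ref{main}(ii) applies with $R'/\alpha\ta\geq2(1+\epsilon)\ell$ for some $\epsilon>0$. The choice $c^2=(2+\epsilon)\ell$ gives $m\to1$ and $\gamma=o(a)$, so that $I\sim a\ell$. This equals the upper bound $S(a)$ to leading order, and $\alpha I\to A/2$.

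(ii) Choose $\hat R\in(m_0,A)$. Since $\ell_0\le-\ell$, Eqs.~(\ref{psi0}) and (\ref{tail}) give $\Psi_0(2\ell\hat R/A)\le m_0+o(1)<\hat R$. Thus $R_\infty\le\hat R<A$, and (\ref{small}) implies $R_*=0$.

(iii) Here $\rho_0\le2\ell R_0/A\le2(1-\epsilon)\ell$ for some $\epsilon>0$. By (\ref{mrec}) and (\ref{small}), $\rho_{t+1}\le\rho_t/2$ for all $t$. \epf

At any fixed $T>0$ the capacity (\ref{mb}) of the macroscopic rules stays bounded as $a\to0$, whereas (\ref{cap}) diverges at the full zero-temperature rate.

The basins improve even at $T=0$. For the usual initial condition $q_0=a$, a common threshold needs $m_0\geq\sqrt A$, whereas $m_0>A$ suffices for the present rule. At $A=1/4$, for instance, a quarter of the active sites is enough instead of a half. The reason is visible in the proof. The neurons that are active in the cue have prior odds of order one, so a weak signal already removes the false ones among them. The cleaned cue then produces less cross-talk and completes the pattern.

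\section{Conclusions}

We have determined the optimum of self-control in the extremely diluted network, for every activity, loading and temperature, among all threshold rules that use network averages and a fading memory of the neuron's own outputs. The capacity is given by (\ref{cap}), and the basins and the information content by (\ref{rec}) and (\ref{Rstar}). An explicit autonomous rule approaches all three. Synaptic noise therefore imposes no limit on the final quality of recall. The loss of performance with temperature found for the earlier thresholds comes from their being common to all neurons and blind to each neuron's past.

The noise does cost time. A cycle of our rule takes about $B^4$ steps, and we have not tried to shorten it. Some slowing down is unavoidable. One update changes the likelihood ratio for $\xi_i$ by a factor at most $e^{2\beta}$, so a neuron that is silent in the cue needs at least $T\ell/2$ steps to reach even odds. The optimal recall time remains open.

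We conjecture that the best recall is also independent of the temperature in symmetric architectures, where the feedback correlations would have to be compensated by the same local thresholds.

\begin{thebibliography}{99}

\bibitem{A89} Amari S. (1989). Characteristics of sparsely encoded associative memory. {\it Neural Networks}, {\bf 2}, 451--457.

\bibitem{BH04} Boll\'e D. and Heylen R. (2004). Self-control dynamics for sparsely coded networks with synaptic noise. arXiv:cond-mat/0403576.

\bibitem{BH07} Boll\'e D. and Heylen R. (2007). Adaptive thresholds for neural networks with synaptic noise. arXiv:0708.0328.

\bibitem{CMW20} Celentano M., Montanari A. and Wu Y. (2020). The estimation error of general first order methods. arXiv:2002.12903.

\bibitem{C00} Coolen A.C.C. (2000). Statistical mechanics of recurrent neural networks II. Dynamics. arXiv:cond-mat/0006011.

\bibitem{DGZ87} Derrida B., Gardner E. and Zippelius A. (1987). An exactly solvable asymmetric neural network model. {\it Europhysics Letters}, {\bf 4}, 167--173.

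\bibitem{DB98} Dominguez D.R.C. and Boll\'e D. (1998). Self-control in sparsely coded networks. {\it Physical Review Letters}, {\bf 80}, 2961--2964.

\bibitem{G99} Grosskinsky S. (1999). Dynamical properties of a randomly diluted neural network with variable activity. arXiv:cond-mat/9903114.

\bibitem{MR93} Meilijson I. and Ruppin E. (1993). History-dependent attractor neural networks. {\it Advances in Neural Information Processing Systems}, {\bf 5}.

\bibitem{MR94} Meilijson I. and Ruppin E. (1994). Optimal signalling in attractor neural networks. {\it Advances in Neural Information Processing Systems}, {\bf 6}.

\bibitem{M15} Montanari A. (2015). Finding one community in a sparse graph. arXiv:1502.05680.

\bibitem{O96} Okada M. (1996). Notions of associative memory and sparse coding. {\it Neural Networks}, {\bf 9}, 1429--1458.

\bibitem{R62} Roberts L.G. (1962). Picture coding using pseudo-random noise. {\it IRE Transactions on Information Theory}, {\bf 8}, 145--154.

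\bibitem{SN18} Saad H. and Nosratinia A. (2018). Recovering a single community with side information. arXiv:1809.01738.

\bibitem{TF88} Tsodyks M.V. and Feigel'man M.V. (1988). The enhanced storage capacity in neural networks with low activity level. {\it Europhysics Letters}, {\bf 6}, 101--105.

\end{thebibliography}
\end{document}
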